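# Non-compact curves on a complex surface as solutions of one quadratic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shevchishin's theorem that the curves near a given non-compact curve on a complex surface form a Banach analytic space defined by finitely many equations. We cover the curve by two charts. The moduli space is then the zero space of a single quadratic map, which is Fredholm once the boundary values are fixed.

## 0. Introduction and notation

**0.1.** The letters $X$ and $U$ stand for smooth complex surfaces. A *curve* means an effective divisor, possibly singular and non-reduced, and possibly with compact components. We write $|C|$ for its support, $\mathcal O_C$ for its structure sheaf and $\mathcal N_C=\mathcal O(C)/\mathcal O$ for its normal sheaf. The disc of radius $r$ is $\Delta(r)$, and $\Delta=\Delta(1)$. The Banach algebra of bounded holomorphic functions on $\Omega$ is $H^\infty(\Omega)$.

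**0.2.** Banach analytic spaces are taken in the sense of [Dou, §3] and need not be reduced. A local model is the zero space $g^{-1}(0)$ of a holomorphic map $g$ from an open set of a Banach space to a Banach space. Morphisms from this model to a Banach space are locally represented by holomorphic maps, modulo those of the form $\lambda\cdot g$ with $\lambda$ holomorphic and operator-valued. The space is *of finite type* if the maps $g$ can be chosen with finite-dimensional targets.

A family of curves $\{C_y\}_{y\in Y}$ over a topological space is *continuous* if the currents of integration depend weakly continuously on $y$. A *holomorphic* family over a Banach analytic space is a locally principal ideal sheaf on $X\times Y$ whose local generators define a curve $C_y$ on each fibre.

We treat both cases at once. A *map* from $Y$ is a continuous map, resp. a morphism. A *function* on $\Omega\times Y$ is a continuous function holomorphic along $\Omega$, resp. a section of $\mathcal O_{\Omega\times Y}$.

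**0.3. Definition.** A *collar* of $U$ is an open subset $U_\partial\cong\Lambda\times\Delta$ with coordinates $(z,w)$, where $\Lambda$ is a finite, possibly empty, disjoint union of annuli $\{\rho<|z|<1\}$. We require the coordinates to extend to a homeomorphism of the closure $\overline U_\partial\subset U$ onto the corresponding union of sets $\{\rho\le|z|<1\}\times\overline\Delta$.

A closed set $T\subset U$ is *admissible* if $T\setminus U_\partial$ is compact and $\sup|w|<1$ on $T\cap\overline U_\partial$.

**0.4. Definition.** A *smoothness* is a Banach space $S$ with continuous inclusions $H^\infty(\Delta(R))\subset S\subset H^\infty(\Delta)$ for all $R>1$. This covers the classes of [Sh, Definition 1.6], in particular the Hölder and Sobolev classes listed there. A different $S$ may be used on each annulus.

Consider a family of curves in $U$ whose supports lie, locally on $Y$, in one admissible set. On the collar it is defined by a monic polynomial in $w$ (Lemma 1.5). Let $f_1,\dots,f_n$ be the non-leading coefficients, over all the annuli, and let $f_j^+$ be the non-negative part of the Laurent series of $f_j$ in $z$. An *$S$-smooth family* is such a family together with a *boundary map* $\beta:Y\to S^n$ satisfying
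$$\beta(y)(z)=\bigl(f_1^+(z,y),\dots,f_n^+(z,y)\bigr).$$
The family determines $\beta$ if $Y$ is topological, reduced or finite-dimensional; see 4.4.

Taking $Y$ to be a point defines $S$-smooth curves. The $S$-smooth curves supported in a given admissible set are topologised by their currents and by the norm of $\beta$.

**0.5.** We prove the following theorem of Shevchishin [Sh].

**Main Theorem.** *Let $C^*$ be a curve in $X$, $K\subset|C^*|$ a compact set and $S$ a smoothness. There are an open set $U\Subset X$ containing $K$, a collar of $U$, and an $S$-smooth holomorphic family $\mathcal C=\{\mathcal C_t\}_{t\in\mathcal M}$ in $U$, with $\mathcal M$ of finite type and $\mathcal C_0=C^*\cap U$, such that:*

*i) For every sufficiently large admissible set $T$, the assignment $t\mapsto\mathcal C_t$ is a homeomorphism from a neighbourhood of $0$ onto a neighbourhood of $C^*\cap U$ among the $S$-smooth curves supported in $T$.*

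*ii) Let $\{C_y\}_{y\in Y}$ be a continuous (resp. holomorphic) family in $X$ with $C_{y_0}=C^*$. Over a neighbourhood $Y_0$ of $y_0$, the family $\{C_y\cap U\}$ is canonically $S$-smooth, and it is the pull-back of $\mathcal C$ under a unique continuous map (resp. morphism) $F:Y_0\to\mathcal M$.*

*iii) Two such families coincide over $Y_0$, as $S$-smooth families in $U$, if and only if they have the same $F$.*

We also recover the description of $\mathcal M$ by a map from a ball in $H^0_S(C,\mathcal N_C)$ to $H^1(C,\mathcal N_C)$, where $C=C^*\cap U$. Theorem 3.1 and Proposition 4.2 together are the counterpart of [Sh, Theorem 3.6]. They do not need its hypothesis that the curve extends beyond the boundary.

**0.6.** The proof in [Sh] compares local deformations by putting them into a normal form on the overlaps of charts. This requires a preparation theorem on "distorted cylinders", proved by a nonlinear iteration. The linearised gluing map is then split with the help of an extension of the curve and auxiliary Hilbert spaces.

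Neither step occurs here. Suppose the curve is given in two charts by Weierstrass polynomials $P_0$ and $P_1$, with $P_1=uP_0$ on the overlap. We keep the unit as an unknown, so the gluing condition is the quadratic equation
$$P_1+b+a_1=(u+v)(P_0+a_0). \tag{0.1}$$
Here $b$ is the variation of the boundary value. The linearisation in $(a_0,a_1,v)$ is Fredholm, so its kernel and image split automatically. One application of the inverse function theorem then gives both the finite type and the uniqueness of $F$.

**0.7.** Several ingredients are borrowed. The boundary conditions, and the use of Weierstrass charts without triple overlaps obtained from Siu's theorem, come from [Sh]. Kodaira and Spencer [KS] deformed compact divisors by solving for local equations and transition units together, and Douady [Dou] uses polynomial equations in Banach spaces of holomorphic functions in a similar way. The Fredholm property is proved by the method of Cartan and Serre [CS], and the final reduction is that of Lyapunov–Schmidt and Kuranishi. Related results are [Na] for compact submanifolds and [IvSh] for stable maps of non-compact nodal curves.

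## 1. The local picture

**1.1.** We use the following classical facts. An *open Riemann surface* is one without compact components.

**(A)** On an open Riemann surface $R$ we have $H^1(R,\mathcal O)=0$, and holomorphic line bundles are trivial [Fo]. There is a *Cauchy kernel* $\omega(\zeta,z)$: a 1-form in $\zeta$, holomorphic on $R\times R$ except for a simple pole of residue $1$ on the diagonal [BS].

**(B)** If an open Riemann surface $R$ is a locally closed submanifold of a complex surface, then the identity of $R$ extends to a biholomorphism from a neighbourhood of $R$ onto a neighbourhood of $R\times\{0\}$ in $R\times\mathbb C$. This is the tubular neighbourhood theorem of [Siu] and [DG], the normal bundle being trivial by (A).

**(C)** A holomorphic germ in $w$ and a Banach space parameter, not identically zero in $w$ at the base parameter, is a unit times a distinguished polynomial in $w$ [Ra].

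If $C\subset\Sigma\times\mathbb C$ is the divisor of a monic polynomial $P(z,w)$, then by Weierstrass division each section $h$ of $\mathcal O_C$ is represented by a unique polynomial of degree $<\deg P$ with holomorphic coefficients. This *remainder* equals
$$\frac1{2\pi i}\oint\frac{h(z,\zeta)}{P(z,\zeta)}\,\frac{P(z,\zeta)-P(z,w)}{\zeta-w}\,d\zeta, \tag{1.1}$$
where the integral is taken over small circles around the roots.

**(D)** A curve through the centre of a ball of radius $\delta$ in $\mathbb C^2$ has area at least $\pi\delta^2$ in that ball (Lelong; see [Ch]).

**(E)** If a bounded operator between Banach spaces differs from a surjective one by a compact operator, then its image is closed and of finite codimension [Sch].

**1.2.** Functions on $\Omega\times Y$ can be integrated along paths in $\Omega$, also against holomorphic forms with values in a Banach space. If $Y$ is Banach analytic, cut the path into short arcs and integrate a representative on each. The result is well defined because $\int\lambda\cdot g=(\int\lambda)\cdot g$. Cauchy's formula, and with it the Laurent decomposition, follows by cutting the enclosed region into pieces that carry representatives.

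The *evaluation* of a map $\phi:Y\to H^\infty(\Omega)$ is the function $\phi(y)(x)$ on $\Omega\times Y$.

**1.3. Lemma.** *Let $\Omega$ be an open Riemann surface, or the product of one with a disc, and let $\Omega'\Subset\Omega$ be open.*

*i) Every function $f$ on $\Omega\times Y$ is, on $\Omega'\times Y$, the evaluation of a map $\hat f:Y\to H^\infty(\Omega')$.*

*ii) If a map $\phi:Y\to H^\infty(\Omega)$ has zero evaluation, then the induced map $Y\to H^\infty(\Omega')$ is zero.*

**1.4. Proof.** For a Riemann surface, choose a smoothly bounded $D$ with $\Omega'\Subset D\Subset\Omega$ and put
$$\hat f(y)=\frac1{2\pi i}\int_{\partial D}f(\zeta,y)\,\omega(\zeta,\cdot)|_{\Omega'}.$$
Cauchy's formula gives i). If $f$ is the evaluation of $\phi$, then Cauchy's formula for a representative of $\phi$ gives $\hat f=\phi|_{\Omega'}$, which proves ii). For a product, use the iterated integral. $\square$

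**1.5. Lemma.** *Let $\{C_y\}$ be a continuous or holomorphic family.*

*i) The set of $y$ for which $|C_y|$ misses a given compact set is open.*

*ii) Suppose the surface is $\Sigma\times\Delta$ and all supports lie in $\{|w|\le c\}$ with $c<1$. Then the family is defined by a unique Weierstrass polynomial, that is, a monic polynomial in $w$ with all roots in $\Delta$, of locally constant degree, whose coefficients are functions on $\Sigma\times Y$.*

**1.6. Proof.** *Holomorphic families.* The zero set of the ideal is closed, which gives i).

Over a point of $\Sigma\times Y$ there are finitely many zeros. Apply (C) to a representative of a generator at each of them, and multiply the resulting polynomials. This gives the required polynomial locally on $\Sigma\times Y$. If $Q$ and $Q'$ are two such polynomials, then $Q'/Q-1$ is defined for all $w\in\mathbb C$ and vanishes at $w=\infty$. It is zero by Cauchy's formula. So the local polynomials are unique and glue.

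*Continuous families.* Suppose $|C_{y_0}|$ misses the compact set. Integrate over $C_y$ a Hermitian form multiplied by a non-negative cut-off function that equals $1$ near this set and vanishes near $|C_{y_0}|$. The integral tends to $0$ as $y\to y_0$, so (D) gives i).

Each single curve $C_y$ has a Weierstrass polynomial. The power sums $s_k(z,y)$ of its roots are holomorphic in $z$, so by the mean value property
$$s_k(z,y)=\int_{C_y}\chi(w)\,w^k\,\varphi_z .$$
Here $\chi$ is a cut-off function equal to $1$ on $\{|w|\le c\}$, and $\varphi_z$ is a rotation-invariant test 2-form of integral $1$ in a coordinate disc centred at $z$. Thus $s_k$ is continuous in $y$, and the degree $s_0$ is locally constant. The bound $|s_k|\le s_0$ gives equicontinuity in $z$, hence joint continuity. By Newton's identities the coefficients are jointly continuous too. $\square$

## 2. Curves in two charts

**2.1.** Let $U$ have a collar, let $C$ be an $S$-smooth curve in $U$, and put $\Gamma=|C|$. The singular points of $\Gamma$ are isolated, so we can choose $\rho<s<s'<1$ such that $\Gamma$ is smooth over $s\le|z|\le s'$. We call the sets $\{s<|z|<1\}\times\Delta$ the *ends*.

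The set $\Gamma\setminus\{|z|>s'\}$ is compact. Mark its singular points, and also one point on each compact irreducible component of $\Gamma$. Such components miss the collar, so there are finitely many marked points. Centre a small coordinate bidisc $\Delta(6)\times\Delta$ at each of them, so that $|w|<1/2$ on the part of $\Gamma$ in the closed bidisc. We take the closed bidiscs disjoint from one another and from the closures of the ends.

The bidiscs and the ends together form the first chart $O_1=B_1\times\Delta$, with coordinates $(z_1,w_1)$. Its base $B_1$ is a finite union of discs and annuli. Define $r$ on $B_1$ by
$$r=|z_1|\ \text{ on the discs},\qquad r=6\,\frac{s'-|z_1|}{s'-s}\ \text{ on the annuli}.$$
We regard $r$ also as a continuous function on $\Gamma$, equal to $6$ outside $O_1$, and write
$$\Gamma_a=\Gamma\cap\{r>a\},\qquad \Gamma_{a,b}=\Gamma\cap\{a<r<b\}.$$

**2.2.** The set $\Gamma_0$ is an open Riemann surface, relatively compact in $\Gamma$. Apply (B) to it and rescale the normal coordinate. We obtain coordinates $(z_0,w_0)$ near the closure of a second chart $O_0=\Gamma_1\times\Delta(2)$, in which $\Gamma=\{w_0=0\}$. Put
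$$\Sigma_0=\Gamma_2,\quad \Sigma_1=B_1\cap\{r<4\},\quad V_i=\Sigma_i\times\Delta\subset O_i,\quad W=V_0\cap V_1,\quad \Omega=\Gamma_{1,5}\times\Delta(2)\subset O_0 .$$
We take the tube $O_0$ so thin that $\overline\Omega\subset O_1$ and that $(\Gamma\cap\{r\ge5\})\times\overline\Delta$ misses $\overline V_1$. Then
$$\Gamma\subset V_0\cup V_1,\qquad \Gamma\cap W=\Gamma_{2,4},\qquad W\Subset\Omega\subset O_0\cap O_1 .$$

Let $P_i$ be the Weierstrass polynomial of $C$ in $O_i$. Then $P_1=uP_0$ for a unit $u$ on $\Omega$. We write $\operatorname{rem}_i$ for the remainder (1.1) modulo $P_i$ in the coordinates $(z_i,w_i)$. A polynomial in $w_i$ is called holomorphic or bounded on a part of the base if its coefficients are.

**2.3. Lemma.** *Let $h\in H^\infty(W)$.*

*i) The polynomial $\operatorname{rem}_0h$ is bounded near $r=2$, and $\operatorname{rem}_1h$ is bounded near $r=4$.*

*ii) If $h/P_0$ is holomorphic on $W$, then $\|h/P_0\|\le \mathrm{const}\cdot\|h\|$.*

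**2.4. Proof.** Let $x\in\Gamma$ with $2\le r(x)\le4$, and choose $i$ such that $x\in V_{1-i}$. In the coordinates $(z_i,w_i)$, take a small closed bidisc $\overline D\times\overline{D'}\subset V_{1-i}\cap\Omega$ about $x$, with $\overline{D'}\subset\Delta$ and $P_i\ne0$ on $\overline D\times\partial D'$. Inside it, $W$ is a product:
$$W\cap(D\times\overline{D'})=(D\cap\Sigma_i)\times\overline{D'} .$$
On $(D\cap\Sigma_i)\times\partial D'$ we have $|h/P_i|\le\mathrm{const}\cdot\|h\|$.

This bounds the contribution of $\partial D'$ to (1.1). Applying it to all $x$ over a point of the base, with $i=0$ for $r=2$ and $i=1$ for $r=4$, we get i) by compactness.

If $h/P_0$ is holomorphic, then so is $h/P_1$, and the maximum principle extends the bound to $(D\cap\Sigma_i)\times D'$. Finitely many of these bidiscs cover $\Gamma\cap\overline W$, and $|P_0|$ is bounded below on the rest of $\overline W$. Since $u$ is bounded on $W$, this gives ii). $\square$

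**2.5.** Let $E_i$ be the Banach space of polynomials in $w_i$ of degree $<\deg P_i$ with coefficients in $H^\infty(\Sigma_i)$. Degrees are understood componentwise. In $E_1$ we require in addition that $f^+=0$ for every coefficient $f$ on an annulus. Such an $f$ extends holomorphically across $|z_1|=1$ to $z_1=\infty$, where it vanishes. Define
$$L:\ E=E_0\oplus E_1\oplus H^\infty(W)\longrightarrow H^\infty(W),\qquad L(a_0,a_1,v)=a_1-ua_0-vP_0 .$$

**2.6. Proposition.** *The operator $L$ is Fredholm.*

**2.7. Proof.** *The kernel.* Let $(a_0,a_1,v)$ range over the unit ball of $\ker L$. Then $a_1=ua_0$ in $\mathcal O_C$ on $\Gamma_{2,4}$. Hence $\operatorname{rem}_1(ua_0)$ extends $a_1$ to $\{r<5\}$, and $\operatorname{rem}_0(a_1/u)$ extends $a_0$ to $\Gamma_1$. By (1.1) these extensions are locally uniformly bounded. On the annuli, $a_1$ also extends to $\infty$ with a uniform bound.

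By Montel's theorem, $(a_0,a_1)$ stays in a compact subset of $E_0\oplus E_1$. By Lemma 2.3 ii), $v$ then stays in a compact set as well. So $\ker L$ is finite-dimensional.

*The image.* Choose an open set $\Omega'$ with $W\Subset\Omega'\Subset\Omega$. The restriction $H^\infty(\Omega')\to H^\infty(W)$ is compact, so by (E) it suffices to prove
$$H^\infty(W)=L(E)+H^\infty(\Omega')|_W .$$

Let $h\in H^\infty(W)$. Using Laurent series on $B_1$ and $H^1(\Gamma_0,\mathcal O)=0$, split the remainders coefficientwise:
$$\operatorname{rem}_1h=a_1+c_1,\qquad \operatorname{rem}_0(h/u)=c_0-a_0 .$$
Here $a_1$ and $c_0$ are holomorphic where $r<4$, while $a_0$ and $c_1$ are holomorphic where $r>2$. On the annuli, $a_1$ is the negative Laurent part. By Lemma 2.3 i), $a_1$ is bounded near $r=4$ and $a_0$ is bounded near $r=2$. Hence $a_i\in E_i$.

Put $k=h-a_1+ua_0\in H^\infty(W)$. As a section of $\mathcal O_C$ on $\Gamma_{2,4}$,
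$$k=c_1+ua_0=uc_0-a_1 .$$
The first expression is defined on $\Gamma_{2,5}$ and the second on $\Gamma_{1,4}$. So this section extends to $\Gamma_{1,5}$, and its remainder $g$ modulo $P_0$ is holomorphic on $\Omega$. The function $v=(g-k)/P_0$ is holomorphic on $W$, and it is bounded by Lemma 2.3 ii). Finally, $h=L(a_0,a_1,v)+g$. $\square$

## 3. Globalization

**3.1. Theorem.** *Let $C$ be an $S$-smooth curve in a surface $U$ with a collar. There is an $S$-smooth holomorphic family $\mathcal C$ over a Banach analytic space $\mathcal M$ of finite type, with $\mathcal C_0=C$, which has the following property. Every continuous or holomorphic $S$-smooth family with $C_{y_0}=C$ is, near $y_0$, the pull-back of $\mathcal C$ under a unique map to $\mathcal M$.*

**3.2. Proof.** *The space.* Regard $b\in S^n$ as a polynomial in $w_1$ on the ends, and as zero on the bidiscs. For $\xi=(a_0,a_1,v)\in E$ put
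$$Q_0=P_0+a_0,\qquad Q_1=P_1+b+a_1 .$$
Equation (0.1) is the vanishing of the continuous quadratic map
$$\Theta:S^n\oplus E\to H^\infty(W),\qquad \Theta(b,\xi)=Q_1-(u+v)Q_0=b+L\xi-va_0 .$$
Let $\mathcal M$ be a small neighbourhood of $0$ in the Banach analytic space $\Theta^{-1}(0)$.

By Proposition 2.6 there is a continuous projection $q$ of $H^\infty(W)$ onto $L(E)$ with finite-dimensional kernel. An element of $\ker L$ is determined by $(a_0,a_1)$. So there is a linear map $e:E\to\mathbb C^m$, bijective on $\ker L$, whose components are values of coefficients of the $a_i$ at points of $\Sigma_i$. The map
$$(b,\xi)\longmapsto\bigl(b,\ e(\xi),\ q\Theta(b,\xi)\bigr)\in S^n\oplus\mathbb C^m\oplus L(E)$$
has an invertible derivative at $0$, so it is biholomorphic near $0$.

Hence $(b,e)$ is a chart on the manifold $\{q\Theta=0\}$. It identifies $\mathcal M$ with the subspace of an open set of $S^n\oplus\mathbb C^m$ defined by the finitely many equations $(1-q)\Theta=0$. In particular, $\mathcal M$ is of finite type.

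**3.3.** *The family.* Let $T\subset V_0\cup V_1$ be the union of a small compact neighbourhood of $\Gamma\cap\{r\ge0\}$ and the subset $\{s'\le|z|<1,\ |w|\le c\}$ of the collar, with $c<1$ close to $1$. Then $T$ is admissible, and $|P_i|$ is bounded below by a positive constant on $V_i\setminus T$.

So if $\mathcal M$ is small enough, $Q_i$ has no zeros on $V_i\setminus T$, all its roots lie in $\Delta$ by Rouché's theorem, and $u+v$ is a unit on $W$. On $W\times\mathcal M$ we have $Q_1=(u+v)Q_0$. Therefore the equations
$$Q_0\ \text{ on }V_0,\qquad Q_1\ \text{ on }V_1,\qquad 1\ \text{ on }U\setminus T$$
define a holomorphic family $\mathcal C$ over $\mathcal M$, with supports in $T$ and $\mathcal C_0=C$. It is $S$-smooth, with boundary map $\beta(C)+b$.

**3.4.** *Existence of the map.* Let $\{C_y\}$ be an $S$-smooth family with boundary map $\beta$ and $C_{y_0}=C$. We shrink $Y$ around $y_0$ whenever necessary.

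The supports lie in an admissible set $T'$. The set $T'\setminus(V_0\cup V_1)$ is compact and misses $\Gamma$. By Lemma 1.5 i) we may therefore assume that the supports lie in $V_0\cup V_1$. For the same reason we may assume that they satisfy $|w_0|<1/2$ in $O_0$ and $|w_1|<1/2$ in the bidiscs. By Lemma 1.5 ii), the family has Weierstrass polynomials $\tilde Q_i$ on $O_i\times Y$, of the same degrees as $P_i$.

The quotient $\tilde Q_1/\tilde Q_0$ is a well-defined function on $\Omega\times Y$. Indeed, it exists fibrewise in the continuous case and locally in the holomorphic case. Cauchy's formula in $w_0$, on small circles where $\tilde Q_0\neq0$, shows that it is continuous, resp. unique.

Put $b=\beta-\beta(C)$ and consider
$$\tilde Q_0-P_0,\qquad \tilde Q_1-P_1-b,\qquad \tilde Q_1/\tilde Q_0-u .$$
On the annuli, the coefficients of the second expression have $f^+=0$. So they extend to the discs $\{|z_1|>s\}\cup\{\infty\}$ and vanish at $\infty$. Apply Lemma 1.3 i) to the coefficients of the first two expressions, and to the third expression. We obtain maps $a_0,a_1,v$, and we may take their domains in the variables $z_i,w_i$ to be arbitrarily large relatively compact sets.

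Take these sets so large that $a_0,a_1,v$ define a map $\xi:Y\to E$, and also maps to $H^\infty(\Omega')$, where $W\Subset\Omega'\Subset\Omega$ and $\Omega'$ is a product in the chart $O_0$. Then $\Theta(b,\xi)$ is the restriction to $W$ of a map $Y\to H^\infty(\Omega')$ with zero evaluation. It vanishes by Lemma 1.3 ii).

Thus $F=(b,\xi)$ maps $Y$ to $\Theta^{-1}(0)$. Since $F(y_0)=0$, it maps a neighbourhood of $y_0$ to $\mathcal M$. The pull-back $F^*\mathcal C$ and the given family have the same equations $\tilde Q_i$ on $V_i$, are both supported in $V_0\cup V_1$, and have the same boundary map. So they are equal.

**3.5.** *Uniqueness.* Let $F$ be any map to $\mathcal M$ that induces a given $S$-smooth family. Then $b\circ F=\beta-\beta(C)$. By Lemma 1.5 ii), $F^*Q_i$ is the Weierstrass polynomial of the family on $V_i$, so $e\circ F$ is determined as well. Since $(b,e)$ embeds $\mathcal M$, the map $F$ is determined. $\square$

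## 4. Applications and related questions

**4.1. Proof of the Main Theorem.** *The set $U$.* Choose an open set $G\Subset|C^*|$ containing $K$ and bounded by finitely many disjoint smooth circles in the smooth part of $|C^*|$. A generic superlevel set of a cut-off function will do. Uniformise thin annular neighbourhoods of these circles, and replace each circle by a round one. Then $G=\{|z|<1\}$ in each annulus.

By (B) there are $\rho<1$ and coordinates $(z,w)$ near $\{\rho^2\le|z|\le\rho^{-2}\}\times\overline{\Delta(2)}$ in which $|C^*|=\{w=0\}$. Put $\Lambda=\{\rho<|z|<1\}$. Let $U'\Subset X$ be an open neighbourhood of the compact set $G\setminus\Lambda$ whose closure misses $|C^*|\setminus G$ and $\partial G\times\overline{\Delta(2)}$. Define
$$U=U'\cup\bigl(\{\rho^2<|z|<1\}\times\Delta(2)\bigr).$$
Near $\partial G\times\overline\Delta$ we have $U=\{|z|<1\}$, so $\Lambda\times\Delta$ is a collar of $U$. The set
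$$\bigl(\partial U\setminus(\partial G\times\Delta)\bigr)\ \cup\ \{\rho\le|z|\le\rho^{-1},\ \tfrac12\le|w|\le1\}$$
is compact and misses $|C^*|$. Let $Z$ be a compact neighbourhood of it that still misses $|C^*|$. Then $U\setminus\operatorname{int}Z$ is admissible.

*Families in $X$.* Let $\{C_y\}$ be a family in $X$ with $C_{y_0}=C^*$. By Lemma 1.5, near $y_0$ its supports miss $Z$, and it has a Weierstrass polynomial on $\{\rho<|z|<\rho^{-1}\}\times\Delta$. The parts $f_j^+$ of the coefficients are then functions on $\Delta(\rho^{-1})\times Y$. By Lemma 1.3 they define a map
$$\beta:Y\to H^\infty(\Delta(R))^n\subset S^n,\qquad 1<R<\rho^{-1},$$
and as a map to $S^n$ it does not depend on any choice. So $\{C_y\cap U\}$ is canonically $S$-smooth. In particular, $C=C^*\cap U$ is $S$-smooth. Theorem 3.1 now gives $\mathcal M$, $\mathcal C$ and assertion ii). Assertion iii) follows from ii).

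*Nearby curves.* Let $T$ be an admissible set containing the one in 3.3, and let $Y$ be the space of $S$-smooth curves supported in $T$. The map $\mathcal M\to Y$, $t\mapsto\mathcal C_t$, is continuous by the Poincaré–Lelong formula and injective by 3.5. Theorem 3.1, applied to the tautological family over $Y$, gives it a continuous right inverse near $C$. This proves i). $\square$

For the next statement, let $H^0_S(C,\mathcal N_C)$ be the space of sections of $\mathcal N_C$ which on the ends have the form $a/P_1$, where $\deg a<\deg P_1$ and each coefficient $f$ of $a$ has $f^+\in S$.

**4.2. Proposition.** *In Theorem 3.1, the space $H^1(C,\mathcal N_C)$ is finite-dimensional. One can take $\mathcal M=\Phi^{-1}(0)$, where $\Phi$ is a holomorphic map from a ball in $H^0_S(C,\mathcal N_C)$ to $H^1(C,\mathcal N_C)$ with $\Phi(0)=0$ and $d\Phi(0)=0$.*

**4.3. Proof.** Let $\tilde L=d\Theta(0)$, so that $\tilde L(b,\xi)=b+L\xi$. Since $L$ is Fredholm, $\tilde L$ has a closed image of finite codimension and a complemented kernel. Repeat 3.2 with projections onto $\ker\tilde L$ and $\operatorname{im}\tilde L$ in place of $(b,e)$ and $q$. This gives a map $\Phi$ of the stated kind from a ball in $\ker\tilde L$ to $\operatorname{coker}\tilde L$. It remains to identify these two spaces.

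In $\mathcal N_C$ we have
$$\tilde L(b,\xi)/P_1=(b+a_1)/P_1-a_0/P_0 .$$
This is the Čech coboundary for the Stein cover $\{C\cap V_0,\ C\cap V_1\}$. So an element of $\ker\tilde L$ defines an element of $H^0_S(C,\mathcal N_C)$. Conversely, the polynomials representing such a section extend across $r=2$ and $r=4$. With Lemma 2.3 ii), they define a unique element of $\ker\tilde L$.

Now consider the map $\operatorname{coker}\tilde L\to H^1(C,\mathcal N_C)$, $h\mapsto[h/P_1]$. Using the Stein cover by $\{r>1\}$ and $\{r<5\}$, we can represent every class on $\Gamma_{1,5}$. Taking $\operatorname{rem}_0$ gives a representative $h$ holomorphic on $\Omega$. So the map is surjective.

If $[h/P_1]=0$, then $h=a_1-ua_0$ in $\mathcal O_C$, with polynomials $a_i$ of degree $<\deg P_i$ that are holomorphic on $\Sigma_i$. Taking remainders and using Lemma 2.3 i), we see that $a_0$ is bounded near $r=2$ and $a_1$ near $r=4$. Let $a_1^+$ be the non-negative Laurent part of $a_1$ on the ends, and zero on the bidiscs. Then $h-a_1^+\in L(E)$ by Lemma 2.3 ii). On $W$, $a_1^+$ is the uniform limit of its Taylor polynomials in $z_1$, which lie in $S^n$. As $\operatorname{im}\tilde L$ is closed, it contains $h$. So the map is injective. $\square$

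**4.4. Remarks.** Definition 0.4 makes two points explicit. Both are needed for the statements to hold.

*1) Local uniformity of the supports.* In $U=\mathbb P^1\times\Delta$ with empty collar, the curves $w(w-1+y)=0$ acquire a second component for small $y>0$. So Theorem 3.1 would fail if only each single support had to be admissible. For families in $X$, uniformity is automatic by 4.1.

*2) The boundary map as part of the data.* The family determines the Taylor coefficients of $\beta$. These determine $\beta$ if $Y$ is topological or reduced. They also do so if $Y$ is a finite-dimensional complex space, since on Stein open sets $\mathcal O_Y(S)=\mathcal O_Y\widehat\otimes S$ with $\mathcal O_Y$ nuclear. In all these cases, "coincide" in iii) just means that the families are equal in $U$. For arbitrary $Y$, two families that are equal near $\overline U$ have the same $\beta$ by 4.1.

Equality in $U$ alone is not always enough. Let $X=\Delta(2)\times\mathbb C$ and $U=\Delta\times\Delta(2)$, and let $Y$ be the zero space of the restriction map $j:H^\infty(\Delta(2))\to L^2(\Delta)$. By the Bergman reproducing formula, $w-y(z)$ and $w$ generate the same ideal on $U\times Y$. If their boundary maps were equal, the inclusion $H^\infty(\Delta(2))\subset S$ would factor as $j$ followed by a bounded operator. The functions $z^m$ show that it does not.
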